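\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}{Question}
\newtheorem{theoremL}{Theorem}
\renewcommand{\thetheoremL}{\Alph{theoremL}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{notation}{Notation}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Arbitrarily sparse $L^1$-good sequences]{A pointwise ergodic theorem in $L^1$ along arbitrarily sparse sequences and along return times}
\author{Claude}
\date{Autonomous unpublished manuscript}

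\subjclass[2020]{Primary: 37A30; Secondary: 37A50, 42B25.}

\begin{abstract}
We show that no rate of growth of the gaps of a sequence rules out the pointwise ergodic theorem in $L^1$: for every function $g$ there is an ergodic, pointwise universally $L^1$-good sequence with $a_{n+1}-a_n\geq g(n)$. This is the strongest possible failure of a conjecture of Rosenblatt and Wierdl, whose earlier counterexamples have polynomial growth. We also give a sparseness condition that does rule out the theorem, and show that it is optimal up to a logarithmic change of time. The same method produces, in every non-atomic invertible ergodic system and for every $a\in(0,1)$, nested targets of measure $n^{-a+o(1)}$ whose return times are almost surely $L^1$-good.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\mathcal X,\mu,T)$ be a probability measure-preserving system (m.p.s.) and let $\mathcal I(T)$ be its $\sigma$-algebra of invariant sets. With an increasing sequence $(a_n)_{n\in\N}$ of positive integers we associate the averages
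\[
A_Nf(x):=\frac1N\sum_{n=1}^Nf(T^{a_n}x).
\]
The sequence is \emph{pointwise universally $L^p$-good}, or simply \emph{$L^p$-good}, when these averages converge almost everywhere for all systems and all $f\in L^p(\mu)$. It is \emph{ergodic} when they always converge in $L^2$ to $\E_\mu(f|\mathcal I(T))$. We identify an infinite subset of $\N=\{1,2,\dots\}$ with its increasing enumeration.

How sparse can a good sequence be? For $p>1$, Bourgain \cite{Bo} showed that suitable random sequences of almost exponential growth are $L^p$-good. Dynamics supplies further examples. By the Return Times Theorem \cite{BFKO}, the visits of almost every orbit of an ergodic system to a fixed set form an $L^1$-good sequence, which has positive density. Donoso, Maass and Saavedra-Araya \cite{DMS} let the set shrink. Given a m.p.s. $(Y,\mathcal Y,\nu,S)$ and targets $\mathcal E=(E_n)_{n\in\N}$, they considered the \emph{return times}
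\[
\Lambda(y,\mathcal E):=\{n\in\N:\ S^ny\in E_n\}.
\]
They proved that these are almost surely $L^2$-good and ergodic if $\nu(E_n)=cn^{-a}$ with $a<1/2$ and correlations decay at a summable rate (see \cite{DMoS} for multiple averages). They asked about smaller targets, about $L^1$, and about systems with less mixing.

In $L^1$, sparseness was long expected to be an obstruction. Rosenblatt and Wierdl \cite{RW} conjectured that no sequence with $a_{n+1}-a_n\to\infty$ is $L^1$-good, and the squares are indeed not \cite{BM}. Buczolich \cite{Bu} disproved the conjecture. Later counterexamples include $\lfloor n^c\rfloor$ for $c>1$ close to $1$ \cite{UZ,Mi,KS}, and the random sequences with selection probabilities $n^{-a}$, $a<1/2$ \cite{LaV}; see \cite{BCK} for recent work on the random case. To our knowledge, the fastest growing counterexamples are the following.

\begin{theorem}[Christ \cite{Ch}]
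For every integer $m\geq2$ there is an $L^1$-good sequence with $a_n\asymp n^m$.
\end{theorem}

Daskalakis, Mirek and Wierdl \cite{DMW} recently proved $L^p$-goodness, $p>1$, for certain explicit sequences of superpolynomial growth. They asked about $p=1$, noting that this would give an extreme counterexample to the conjecture, beyond those of Christ. The condition on the gaps matters here, since unions of long and distant intervals can be $L^1$-good and grow quickly \cite{BL}. Our first result gives counterexamples at every rate.

\begin{theoremL}\label{thmA}
Let $g\colon\N\to\N$ be non-decreasing and unbounded. There is an ergodic, pointwise universally $L^1$-good sequence such that
\[
a_{n+1}-a_n\geq g(n)\quad\text{for all }n\in\N.
\]
Moreover, $n\,g(n)\leq a_n\leq5n\,g(\lfloor n\log n\rfloor)$ for all large $n$.
\end{theoremL}

For instance, for any $c>1$ both $\log a_n$ and $\log(a_{n+1}-a_n)$ can be asymptotic to $(\log n)^c$. Taking $g(n)=2^n$, we get an $L^1$-good sequence with gaps at least $2^n$, and the upper bound gives
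\begin{equation}\label{eq:near}
a_{\lfloor n/\log n\rfloor}=o(a_{n+1}-a_n).
\end{equation}
The next result shows that there is little room to improve \eqref{eq:near}. It may be read as a corrected form of the Rosenblatt--Wierdl conjecture, in which the gaps are compared with earlier terms of the sequence.

\begin{theoremL}\label{thmB}
Suppose that
\begin{equation}\label{eq:S}
a_{\lfloor(1-\varepsilon)n\rfloor}=o(a_{n+1}-a_n)\quad\text{for every }\varepsilon\in(0,1).
\end{equation}
Then in every invertible ergodic m.p.s. on a non-atomic standard space there is $f\in L^1(\mu)$ with $\sup_NA_Nf=\infty$ almost everywhere. This applies in particular whenever
\begin{equation}\label{eq:ratio}
\frac n{\log n}\Big(\frac{a_{n+1}}{a_n}-1\Big)\longrightarrow\infty.
\end{equation}
\end{theoremL}

Classical obstructions of this kind, which also concern $p>1$, require lacunarity \cite{Be} or ratios $a_{n+1}/a_n\geq1+(\log n)^{-\beta}$ with $\beta$ small \cite{JW}.

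We turn to return times. The next theorem answers the question in \cite{DMS} about more general classes of systems. If the targets may be chosen, no mixing is needed, and one reaches $L^1$ for every exponent $a<1$.

\begin{theoremL}\label{thmC}
Let $(Y,\mathcal Y,\nu,S)$ be any invertible ergodic m.p.s. on a non-atomic standard space, and let $a\in(0,1)$. There are measurable sets $E_1\supseteq E_2\supseteq\cdots$ with
\[
n^{-a}(\log2n)^{-3}\ll\nu(E_n)\leq n^{-a}
\]
such that $\Lambda(y,\mathcal E)$ is ergodic and pointwise universally $L^1$-good for almost every $y$.
\end{theoremL}

For the targets of \cite{DMS} we also reach all $a<1$, at the price of replaying pieces of the orbit. Following that paper, we say that $\mathcal E$ has \emph{summable decay of correlations against $L^1(\nu)$} if there is a summable $\rho\colon\N\to[0,\infty)$ with
\[
\Big|\int_{E_n}h\circ S^m\,d\nu-\nu(E_n)\int h\,d\nu\Big|\leq\rho(m)\|h\|_{L^1}
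\]
for all $n,m\in\N$ and all $h\in L^1(\nu)$ supported on $\bigcup_nE_n$. For $i!\leq n<(i+1)!$, put $n^*:=i!+(n\bmod i!)$. In other words, the leading factorial digit of $n$ is replaced by $1$.

\begin{theoremL}\label{thmD}
Let $(Y,\mathcal Y,\nu,S)$ be a m.p.s. Suppose that $\mathcal E$ has summable decay of correlations against $L^1(\nu)$ and that $\nu(E_n)=cn^{-a}$ for large $n$, where $c>0$ and $a\in(0,1)$. Then for almost every $y$ the set $\{n\in\N:\ n^*\in\Lambda(y,\mathcal E)\}$ is ergodic and pointwise universally $L^1$-good.
\end{theoremL}

We do not decide whether the unmodified return times of \cite{DMS} are $L^1$-good for all $a<1$, and our results do not cover the particular sequences of \cite{DMW}.

Theorems~\ref{thmA}, \ref{thmC} and~\ref{thmD} come from one criterion, Theorem~\ref{main}. As in \cite{LaV,Ch}, we cut a function according to its height, treating large values by counting and small values in $L^2$. Exponential sums over random sets exceed square-root size by a logarithmic factor. As a result, each height escapes both arguments at an unbounded number of dyadic scales. We therefore repeat one random pattern periodically over a long range of scales. On that range the maximal ergodic theorem for a power of $T$ controls all the scales at once, and each height is troublesome for only boundedly many ranges. Sequences made of periodic pieces already appear in \cite{Bu}.

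\section{The class (R) and auxiliary estimates}

\begin{notation}
We write $u\ll v$ if $u\leq Cv$ for a constant $C$, and $u\asymp v$ if $u\ll v\ll u$. Let $\N_0=\N\cup\{0\}$ and $e(\theta)=e^{2\pi\mathrm i\theta}$. Intervals of times or indices consist of integers. For a finitely supported signed measure $\alpha$ on $\N_0$, put
\[
T_\alpha f:=\sum_n\alpha(n)f\circ T^n,\qquad\widehat\alpha(\theta):=\sum_n\alpha(n)e(n\theta).
\]
The spectral theorem gives $\|T_\alpha f\|_2\leq\|\widehat\alpha\|_\infty\|f\|_2$. A family of such measures is \emph{of weak type} if there is $C$ such that $\mu(\sup_\alpha|T_\alpha f|>\lambda)\leq C\|f\|_1/\lambda$ for every m.p.s., every $f\in L^1(\mu)$ and every $\lambda>0$.
\end{notation}

\begin{definition}
An increasing sequence $(a_n)_{n\in\N}$ has \emph{property} (R) if there are $c\in\N$ and, for all large $i$, positive integers $n_i,m_i,r_i,Q_i$ and a finitely supported probability measure $\sigma_i$ on $\N_0$, with the following properties.
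\begin{itemize}
\item[(R1)] We have $n_{i+1}=n_i+r_im_i\geq2n_i$ and $m_i/n_i\to0$, and
\[
a_{n+m_i}=a_n+Q_i\quad\text{for }n_i<n\leq n_{i+1}-m_i.
\]
\item[(R2)] The uniform probability measure $\omega_i$ on $\{a_n:\ n_i<n\leq n_i+m_i\}$ satisfies $\|\widehat\omega_i-\widehat\sigma_i\|_\infty^2\leq1/n_{i-c}$ for all large $i$.
\item[(R3)] We have $\|\sigma_i-\sigma_i*\delta_1\|_{\ell^1}\to0$, and the family $(\pi_{i,r}*\sigma_i)_{i,r}$ is of weak type, where
\[
\pi_{i,r}:=\frac{m_i}{n_i+rm_i}\sum_{s=0}^{r-1}\delta_{sQ_i},\qquad1\leq r\leq r_i.
\]
\end{itemize}
\end{definition}

In Theorems~\ref{thmC} and~\ref{thmD}, $\sigma_i$ is spread over an interval. In Theorem~\ref{thmA} the pattern may have far too few points to imitate an interval, and $\sigma_i$ lives on a generalized arithmetic progression of growing rank. The next lemma gives (R3) in that case. It is a variant of Lindenstrauss's maximal inequality for tempered sequences \cite{Li}, in which temperedness is required only between different values of $i$.

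\begin{lemma}\label{cover}
For $i\geq2$, let $q_i\in\N$, let $H_i\subseteq[0,q_i)$ be non-empty and let $\mathcal L_i\subseteq\N$ be finite. For $\ell\in\mathcal L_i$ put $K_{i,\ell}:=H_i+q_i[0,\ell)$, and let $F_i$ be the union of all the sets $K_{l,\ell'}$ with $l<i$. If
\[
|K_{i,\ell}-F_i|\leq4|K_{i,\ell}|\quad\text{for all $i$ and all }\ell\in\mathcal L_i,
\]
then the uniform probability measures on the sets $K_{i,\ell}$ form a family of weak type.
\end{lemma}

\begin{proof}
By Calder\'on's transference principle \cite{Ca} and monotone convergence, it is enough to treat the shift on $\Z$ and finitely many $i$, with a uniform constant. Let $\phi\geq0$ be finitely supported. Let $U_i$ be the finite set of $x$ such that the average of $\phi$ on $x+K_{i,\ell}$ exceeds $1$ for some $\ell=\ell_i(x)\in\mathcal L_i$. We show that $|\bigcup_iU_i|\leq10\|\phi\|_1$.

We define functions $\Phi_i,\Psi_i\geq0$ by descending induction on $i$. Put
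\[
U_i':=\Big\{x\in U_i:\ \sum_{l>i}\Psi_l(x)\leq1\Big\}.
\]
Working from left to right in each residue class modulo $q_i$, select $C_i\subseteq U_i'$ such that the progressions $x+q_i[0,\ell_i(x))$, $x\in C_i$, are disjoint and cover $U_i'$. Set
\[
\Phi_i:=\frac1{|H_i|}\sum_{x\in C_i}\one_{x+K_{i,\ell_i(x)}},\qquad
\Psi_i:=\frac1{|H_i|}\sum_{x\in C_i}\one_{x+K_{i,\ell_i(x)}-F_i}.
\]
By disjointness, $\Phi_i$ is an average of $|H_i|$ indicator functions, so $\Phi_i\leq1$. Also,
\[
|U_i'|\leq\sum_{x\in C_i}\ell_i(x)=\|\Phi_i\|_1\leq\langle\Phi_i,\phi\rangle,\qquad\|\Psi_i\|_1\leq4\|\Phi_i\|_1.
\]

We claim that $\sum_i\Phi_i\leq2$. Given $z$ in the support of this sum, let $i$ be the least index with $\Phi_i(z)>0$. Then $z=x+k$ with $x\in U_i'$ and $k\in K_{i,\ell_i(x)}$. For $l>i$ we have $k\in F_l$, and hence $\Phi_l(z)\leq\Psi_l(x)$. Thus $\sum_{l>i}\Phi_l(z)\leq1$, which proves the claim.

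Every point of $U_i\setminus U_i'$ satisfies $\sum_l\Psi_l>1$. Therefore
\[
\Big|\bigcup_iU_i\Big|\leq\sum_i\big(|U_i'|+\|\Psi_i\|_1\big)\leq5\sum_i\langle\Phi_i,\phi\rangle\leq10\|\phi\|_1.\qedhere
\]
\end{proof}

The second lemma supplies (R2) for return times. Its hypothesis is property (P) of \cite{DMS}, which independent events satisfy with $\rho=0$.

\begin{lemma}\label{random}
Let $N\geq8$ and let $X_n$, $n\in[N,2N)$, be $\{0,1\}$-valued random variables with means $p_n$. Suppose that $\rho\geq0$ is summable and that, for all $j\geq2$ and $n_1<\dots<n_j$,
\begin{equation}\tag{P}\label{P}
\big|\E(X_{n_1}\cdots X_{n_j})-p_{n_1}\E(X_{n_2}\cdots X_{n_j})\big|\leq\rho(n_2-n_1)\E(X_{n_2}\cdots X_{n_j}).
\end{equation}
Let $d:=\sum_np_n$ and $\log N\leq t\leq\sqrt d$. Then, outside an event of probability $O_\rho(t^{-2})$,
\[
\Big|\sum_{n\in I}(X_n-p_n)e(n\theta)\Big|\leq10t\sqrt d
\]
for every $\theta$ and every interval $I\subseteq[N,2N)$.
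\end{lemma}

\begin{proof}
Put $R:=\sum_m\rho(m)$, $\kappa:=1+2R$ and $s:=t/(4\kappa\sqrt d)$. Iterating \eqref{P} gives
\[
\E(X_{n_1}\cdots X_{n_j})\leq p_{n_j}\prod_{l<j}\big(p_{n_l}+\rho(n_{l+1}-n_l)\big).
\]
Fix real weights $0\leq u_n\leq1$ and let $\Sigma:=\sum_nu_np_n$. Expand $\E\prod_n(1+su_nX_n)$, insert the last bound, and expand again. In each resulting term the indices split into consecutive runs. The last index $n$ of a run carries the factor $su_np_n$. Each of the other indices carries at most $s\rho(m)$, where $m$ is the distance to the next index. The runs ending at $n$ thus have total weight at most $su_np_n/(1-sR)$. Since different runs have different last indices,
\[
\E\prod_n(1+su_nX_n)\leq\prod_n\Big(1+\frac{su_np_n}{1-sR}\Big)\leq\exp\big(s(1+2sR)\Sigma\big).
\]
We have $\log(1+sx)\geq(s-s^2)x$ for $0\leq x\leq1$, so Markov's inequality yields
\begin{equation}\label{eq:chernoff}
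\P\Big(\sum_nu_n(X_n-p_n)>t\sqrt d\Big)\leq\exp\Big(-\frac{st\sqrt d}2+\kappa s^2d\Big)=\exp\Big(-\frac{t^2}{16\kappa}\Big).
\end{equation}

By \eqref{P}, the variance of $\sum_nX_n$ is at most $\kappa d$. Hence $|\sum_n(X_n-p_n)|\leq t\sqrt d$ outside an event of probability $\kappa/t^2$. Apply \eqref{eq:chernoff} with $u_n=(1\pm v_n)/2$, where $v_n$ is the real or imaginary part of $\one_I(n)e(n\theta)$ and $\theta\in N^{-2}\Z$. There are at most $4N^4$ such choices, and $N^4e^{-t^2/(16\kappa)}\ll_\rho t^{-2}$. Outside all these events, $|\sum_nv_n(X_n-p_n)|\leq3t\sqrt d$ for every choice. Finally, moving $\theta$ by at most $N^{-2}$ changes the sum in the statement by at most $4\pi\leq4t\sqrt d$.
\end{proof}

The last lemma will let us make the targets nested.

\begin{lemma}\label{perturb}
Let $\Lambda\subseteq\N$ be ergodic and $L^1$-good, and write $\Lambda(n):=|\Lambda\cap[1,n]|$. If
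\[
\sum_{n\in\Lambda\triangle\Lambda'}\frac1{1+\Lambda(n)}<\infty,
\]
then $\Lambda'$ is ergodic and $L^1$-good.
\end{lemma}

\begin{proof}
For $f\in L^1(\mu)$, the series $\sum_{n\in\Lambda\triangle\Lambda'}|f(T^nx)|/(1+\Lambda(n))$ is integrable, hence finite almost everywhere. By Kronecker's lemma,
\[
\sum_{n\in\Lambda\triangle\Lambda',\ n\leq N}|f(T^nx)|=o(\Lambda(N))
\]
for almost every $x$. The case $f=1$ gives $\Lambda'(N)\sim\Lambda(N)$. So the averages along the two sets have the same almost everywhere limits. Convergence in $L^2$ follows by bounded convergence and density.
\end{proof}

\section{Proof of the criterion and consequences}

\begin{theorem}\label{main}
Every sequence with property \textup{(R)} is ergodic and pointwise universally $L^1$-good. Moreover, $\sup_N|A_Nf|$ satisfies a weak type $(1,1)$ inequality.
\end{theorem}

\begin{proof}
Fix $i_1$ so that all the conditions in (R) hold from $i_1-c$ on. Below, $i\geq i_1$ and $1\leq r\leq r_i$. Put $B_{i,r}:=T_{\pi_{i,r}*\omega_i}$. If $N=n_i+rm_i$, then (R1) gives
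\[
B_{i,r}f=\frac1N\sum_{n_i<n\leq N}f\circ T^{a_n},
\]
and consequently
\begin{equation}\label{eq:blocks}
A_Nf=\frac{n_{i_1}}NA_{n_{i_1}}f+\sum_{i_1\leq l<i}\frac{n_{l+1}}NB_{l,r_l}f+B_{i,r}f,
\qquad\sum_{i_1\leq l<i}\frac{n_{l+1}}N\leq2.
\end{equation}
The ratio of consecutive numbers of the form $n_i+rm_i$ tends to $1$. So it is enough to consider these values of $N$, both for the maximal inequality and for the convergence of averages of bounded functions.

Let $M_ih:=\sup_{r\geq1}\frac1r\sum_{s=0}^{r-1}|h|\circ T^{sQ_i}$, so that $|T_{\pi_{i,r}}h|\leq M_ih$. The maximal ergodic theorem for $T^{Q_i}$ gives
\begin{equation}\label{eq:hopf}
\mu(M_ih>1)\leq\|h\|_1,\qquad\|M_ih\|_2\leq2\|h\|_2.
\end{equation}
Together with (R2), this yields
\begin{equation}\label{eq:L2}
\Big\|\sup_r|B_{i,r}h-T_{\pi_{i,r}*\sigma_i}h|\Big\|_2^2\leq\|M_i(T_{\omega_i-\sigma_i}h)\|_2^2\leq\frac{4\|h\|_2^2}{n_{i-c}}.
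\end{equation}

We first prove the maximal inequality. By \eqref{eq:blocks} and homogeneity, it suffices to show that $\mu(\sup_{i,r}B_{i,r}f>3)\ll\|f\|_1$ for $f\geq0$. For each $i$, write $f=u_i+v_i+w_i$, where
\[
u_i:=f\one_{\{f>n_{i+1}\}},\qquad v_i:=f\one_{\{n_{i-c}<f\leq n_{i+1}\}},\qquad w_i:=f\one_{\{f\leq n_{i-c}\}}.
\]
For fixed $i$, all the functions $B_{i,r}u_i$ vanish outside $\bigcup_{n\leq n_{i+1}}T^{-a_n}\{f>n_{i+1}\}$. Since $n_{i+1}\geq2n_i$,
\[
\mu\Big(\sup_{i,r}B_{i,r}u_i>0\Big)\leq\sum_in_{i+1}\,\mu(f>n_{i+1})\leq2\|f\|_1.
\]
Next, $B_{i,r}v_i\leq M_i(T_{\omega_i}v_i)$, and each value of $f$ contributes to at most $c+1$ of the functions $v_i$. By \eqref{eq:hopf},
\[
\mu\Big(\sup_{i,r}B_{i,r}v_i>1\Big)\leq\sum_i\|v_i\|_1\leq(c+1)\|f\|_1.
\]
By \eqref{eq:L2} and Chebyshev's inequality,
\[
\mu\Big(\sup_{i,r}|B_{i,r}w_i-T_{\pi_{i,r}*\sigma_i}w_i|>1\Big)\leq4\int f^2\sum_{i:\,n_{i-c}\geq f}\frac1{n_{i-c}}\,d\mu\leq8\|f\|_1.
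\]
Finally, $T_{\pi_{i,r}*\sigma_i}w_i\leq T_{\pi_{i,r}*\sigma_i}f$. By (R3), the supremum of the right side exceeds $1$ on a set of measure $O(\|f\|_1)$. These four estimates give the maximal inequality.

It remains to prove convergence to $\E_\mu(f|\mathcal I(T))$ on a dense subspace of $L^1(\mu)$. Invariant functions are fixed by $A_N$, so we need only consider $f=h-h\circ T$ with $h$ bounded. In this case $\|T_{\sigma_i}f\|_\infty\to0$ by (R3). The bounds in \eqref{eq:L2}, applied to $f$, are summable in $i$. Hence $\sup_r|B_{i,r}f|\to0$ almost everywhere, and \eqref{eq:blocks} gives $A_Nf\to0$ almost everywhere. Ergodicity follows by bounded convergence and density.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
For $i\geq1$ put $n_i:=i!$ and $m_i:=(i-1)!$. Let $q_i=2^{b_i}$ be determined by
\[
2g((i+1)!)\leq q_i<4g((i+1)!).
\]
The integers $b_i\geq1$ are non-decreasing and tend to infinity. With $b_0:=0$, define
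\[
D_i:=\{b\in\N_0:\ |b-b_l|\leq i^2\text{ for some }0\leq l\leq i\}.
\]
Let $H_i$ be the set of integers in $[0,q_i)$ whose non-zero binary digits all have positions in $D_i$, and let $P_i:=H_i\cap[0,q_i/2)$. Then $|H_i|=2|P_i|$. The point of this choice is that $|D_i|\leq3i^3$ for $i\geq3$, however fast $g$ grows.

We shall choose $m_i$-periodic sequences $\xi_i\colon\N\to P_i$, and set $a_1:=q_1$ and
\[
a_n:=nq_i+\xi_i(n)\quad\text{for }i!<n\leq(i+1)!.
\]
For any such choice, and for $n$ in this range,
\[
a_{n+1}-a_n\geq q_i/2\geq g(n),\qquad ng(n)\leq a_n\leq(4n+2)g((i+1)!).
\]
Also $a_2-a_1\geq q_1\geq g(1)$, and $(i+1)!\leq n\log n$ for large $n$. This gives the size assertions. Condition (R1) holds with $Q_i:=m_iq_i$ and $r_i:=i^2$. Let $\sigma_i$ be the uniform probability measure on $P_i+q_i(n_i,n_i+m_i]$.

\smallskip
\emph{Condition} (R2). For small $i$ take $\xi_i=0$. For large $i$, write $m=m_i$ and choose $\xi_i(1),\dots,\xi_i(m)$ independently and uniformly in $P_i$. Let $\epsilon_s\in\{0,1\}^{D_i}$ be the vector of digits of $\xi_i(s)$. On $\T\times\T^{D_i}$ consider
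\[
G(t,z):=\frac1m\sum_{s=1}^me(st)\big(e(\epsilon_s\cdot z)-\E\,e(\epsilon_s\cdot z)\big).
\]
Then
\[
|\widehat\omega_i(\theta)-\widehat\sigma_i(\theta)|=\big|G\big(q_i\theta,(2^b\theta)_{b\in D_i}\big)\big|.
\]
At a fixed point, Hoeffding's inequality gives $\P(|G|>i^3m^{-1/2})\leq4e^{-i^6/4}$. The grid of mesh $m^{-2}$ in $\T\times\T^{D_i}$ has $m^{2|D_i|+2}\leq e^{i^5}$ points, and $G$ varies by at most $4\pi(m+|D_i|)m^{-2}$ on each cell. So for large $i$ there is a choice with $\|G\|_\infty\leq2i^3m^{-1/2}$, and we fix one. Since $4i^6/(i-1)!\leq1/(i-8)!$ for large $i$, (R2) holds with $c=8$.

\smallskip
\emph{Condition} (R3). The set $P_i$ is a disjoint union of intervals of length $2^{\min(i^2,\,b_i-1)}$. Hence $\|\sigma_i-\sigma_i*\delta_1\|_{\ell^1}\to0$.

Let $\mathcal L_i:=[i!+1,(i+1)!+1]$ and use the notation of Lemma~\ref{cover}. With $N=n_i+rm_i$, the measure $\pi_{i,r}*\sigma_i$ gives mass $1/(N|P_i|)$ to each point of $P_i+q_i(n_i,N]$. It is therefore at most four times the uniform probability measure on $K_{i,N+1}$. So it suffices to check the hypothesis of that lemma.

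Write $D_i$ as the union of its maximal intervals $[u_1,v_1),\dots,[u_t,v_t)$, listed from left to right. Then $t\leq i+1$, each interval has length at least $i^2+1$, and the last one contains $b_i$. Put $\lambda_s:=2^{v_s-u_s}$ for $s<t$, and $\lambda_t:=\ell\,2^{b_i-u_t}$. Then
\[
K_{i,\ell}=\sum_{s=1}^t2^{u_s}[0,\lambda_s),\qquad|K_{i,\ell}|=\lambda_1\cdots\lambda_t.
\]
Let $x\in K_{l,\ell'}$ with $2\leq l<i$. We have $x<q_l\ell'\leq q_i\ell$. Since $(l+1)!<2^{l^2}$, the non-zero digits of $x$ have positions in $D_l\subseteq D_{i-1}$. If $b\in D_{i-1}$, then $[b,b+2i-1]\subseteq D_i$. So the digits of $x$ vanish in the top $2i-1$ positions of each interval $[u_s,v_s)$. It follows that
\[
F_i\subseteq\sum_{s<t}2^{u_s}[0,2^{1-2i}\lambda_s)+2^{u_t}[0,\lambda_t).
\]
Consequently $|K_{i,\ell}-F_i|\leq2(1+2^{1-2i})^i|K_{i,\ell}|\leq4|K_{i,\ell}|$. Thus (R) holds, and Theorem~\ref{main} applies.
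\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Under \eqref{eq:ratio}, for each $\varepsilon$ and all large $n$ we have $a_{n+1}-a_n\geq a_n/n$ and $a_n\geq n^2a_{\lfloor(1-\varepsilon)n\rfloor}$. So \eqref{eq:ratio} implies \eqref{eq:S}, which we now assume.

Fix $J\in\N$, and put $K:=2^J$ and $\eta:=1/(8K)$. By \eqref{eq:S} with $\varepsilon=\eta/K$, we can choose an integer $d\geq4K$ such that
\begin{equation}\label{eq:sep}
Ka_{n'}<a_{n+1}-a_n\quad\text{whenever }d<n\leq Kd\text{ and }n'\leq n-\eta d.
\end{equation}
Call $U\subseteq(d,Kd]$ \emph{spread} if $|U|\leq K$ and distinct elements of $U$ differ by at least $\eta d$. Put $a_U:=\sum_{n\in U}a_n$.

Distinct spread sets $U,V$ have distinct sums. To see this, delete their common elements. If one set is now empty, the claim is clear. Otherwise we may assume that $n:=\max V<\max U$, and \eqref{eq:sep} gives $a_V<a_{n+1}\leq a_U$.

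For $1\leq j\leq J$ let $I_j:=(2^{j-1}d,2^jd]$. Let $\mathcal U_0$ be the family of spread sets with exactly $2^{j-1}$ elements in $I_j$ for every $j$. It is non-empty, as it contains $\{2d,3d,\dots,Kd\}$. Define $\mathcal U_j$ in the same way, but with one additional element in $I_j$.

Given $U\in\mathcal U_0$, at most $K(2\eta d+1)\leq d/2$ integers lie within $\eta d$ of $U$. So $U$ is contained in at least $2^{j-2}d$ members of $\mathcal U_j$. Each member of $\mathcal U_j$ contains $2^{j-1}+1\leq2^j$ members of $\mathcal U_0$. Hence
\[
|\mathcal U_j|\geq d|\mathcal U_0|/4.
\]

Let $\phi$ be the indicator function of $\{-a_U:\ U\in\mathcal U_0\}\subseteq\Z$. If $V\in\mathcal U_j$, then $\phi(-a_V+a_n)=1$ for every $n\in V\cap I_j$, so
\[
\frac1{2^jd}\sum_{n\leq2^jd}\phi(-a_V+a_n)>\frac1{2d}.
\]
The points $-a_V$, for $V\in\mathcal U_1\cup\dots\cup\mathcal U_J$, are distinct. Therefore
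\[
\frac1{2d}\Big|\Big\{x\in\Z:\ \max_{N\leq Kd}\frac1N\sum_{n\leq N}\phi(x+a_n)>\frac1{2d}\Big\}\Big|\geq\frac J8\|\phi\|_1.
\]

Copy this finite configuration onto the levels of a sufficiently tall Rokhlin tower. Since $J$ is arbitrary, $\sup_N|A_Nf|$ satisfies no weak type $(1,1)$ inequality in the given system. Sawyer's theorem \cite{Sa} says that positive bounded operators on $L^1$ commuting with an ergodic transformation do satisfy such an inequality, provided that their maximal function is finite almost everywhere for every $f\in L^1$. So there is an integrable $h\geq0$ with $\sup_NA_Nh=\infty$ on a set of positive measure. By ergodicity, $f:=\sum_{m\geq0}2^{-m}h\circ T^m$ has the required property.
\end{proof}

The next question lies between \eqref{eq:near} and \eqref{eq:S}.

\begin{question}
Is there an $L^1$-good sequence with $a_{\lfloor n/2\rfloor}=o(a_{n+1}-a_n)$?
\end{question}

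For return times we use the following case of Theorem~\ref{main}.

\begin{corollary}\label{intervals}
Let $a\in(0,1)$, $k\in\N$ and $N_i:=(i!)^k$. Suppose that $\Lambda\subseteq\N$ satisfies, for all large $i$,
\[
\Lambda\cap[N_i,N_{i+1})=(W_i+N_i\N_0)\cap[N_i,N_{i+1}),
\]
where $W_i\subseteq[N_i,2N_i)$ and $|W_{i+1}|/|W_i|\asymp i^{k(1-a)}$. Suppose also that there are probability measures $\sigma_i$ on $[N_i,2N_i)$, with non-increasing weights at most $2/N_i$, such that the uniform probability measure $\omega_i$ on $W_i$ satisfies
\[
\|\widehat\omega_i-\widehat\sigma_i\|_\infty^2\ll i^4/|W_i|.
\]
Then $\Lambda$ is ergodic and pointwise universally $L^1$-good.
\end{corollary}

\begin{proof}
Take $n_i:=|\Lambda\cap[1,N_i)|$, $m_i:=|W_i|$, $r_i:=(i+1)^k-1$ and $Q_i:=N_i$. Then $n_{i+1}=n_i+r_im_i$. Since $m_{i+1}/m_i\to\infty$,
\[
n_i\asymp i^km_{i-1}\asymp i^{ka}m_i,
\]
and (R1) follows. For fixed $c$ we get $n_{i-c}\asymp i^{ka-ck(1-a)}m_i$. So (R2) holds as soon as $ck(1-a)>ka+4$.

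Finally, $\|\sigma_i-\sigma_i*\delta_1\|_{\ell^1}\leq4/N_i$, and $\pi_{i,r}*\sigma_i$ is at most four times the uniform probability measure on $[0,(r+1)N_i)$. Thus (R3) follows from the maximal ergodic theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Put $k:=\lceil2/a\rceil$, so that $2\leq ka<3$. Let $N_i:=(i!)^k$ and $p_i:=N_{i+1}^{-a}/4$. Apply Lemma~\ref{random} to independent variables of mean $p_i$, with $t=i^2$. For all large $i$, it provides $V_i\subseteq[N_i,2N_i)$ such that
\begin{equation}\label{eq:V}
\Big|\sum_{n\in I}(\one_{V_i}(n)-p_i)e(n\theta)\Big|\leq10i^2\sqrt{p_iN_i}
\end{equation}
for all $\theta$ and all intervals $I\subseteq[N_i,2N_i)$. In particular, $|V_i|\sim p_iN_i$.

Take a Rokhlin tower with base $Z_i$, height $h_i:=2^iN_{i+1}$ and measure at least $1-2^{-i}$. Let $G_i$ be the union of the levels $S^uZ_i$, $0\leq u<h_i$, with $u\in V_i+N_i\Z$. Then $\nu(G_i)\sim p_i$. Fix a large $i_0$ and define
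\[
E_n:=\bigcup_{l\geq i}G_l\quad\text{for }N_i\leq n<N_{i+1},\ i\geq i_0,
\]
and $E_n:=E_{N_{i_0}}$ for $n<N_{i_0}$. These sets are nested. Since $p_{i+1}/p_i\leq i^{-2}$, we have $p_i/2\leq\nu(E_n)\leq2p_i$ for $N_i\leq n<N_{i+1}$ and $i\geq i_0$. In that range $n<N_{i+1}\leq n(\log n)^k$, which gives the stated bounds on $\nu(E_n)$.

Consider first the smaller set
\[
\Lambda_y:=\bigcup_{i\geq i_0}\{n\in[N_i,N_{i+1}):\ S^ny\in G_i\}.
\]
By the Borel--Cantelli lemma, for almost every $y$ and all large $i$ we have $y\in S^{u}Z_i$ for some $0\leq u<h_i-N_{i+1}$. Then $\Lambda_y$ has the form required in Corollary~\ref{intervals}, with
\[
W_i=[N_i,2N_i)\cap(V_i-u+N_i\Z).
\]
This set is obtained from $V_i$ by cutting $[N_i,2N_i)$ into two intervals and exchanging them. So \eqref{eq:V} gives the Fourier bound of the corollary, with $\sigma_i$ uniform. Also $|W_i|\sim p_iN_i$, whence $|W_{i+1}|/|W_i|\asymp i^{k(1-a)}$. Thus $\Lambda_y$ is ergodic and $L^1$-good for almost every $y$.

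For such $y$, large $i$ and $N_i\leq n<N_{i+1}$, we have $\Lambda_y(n)\gg np_i$. Indeed, for $n\geq2N_i$ we count the complete copies of $W_i$, and for $n<2N_i$ those of $W_{i-1}$. On the other hand,
\[
\int\sum_{i\geq i_0}\ \sum_{N_i\leq n<N_{i+1}}\frac{\one_{E_n\setminus G_i}(S^ny)}{np_i}\,d\nu(y)\ll\sum_i\frac{p_{i+1}}{p_i}\log\frac{N_{i+1}}{N_i}\ll\sum_i\frac{\log i}{i^2}<\infty.
\]
Hence, for almost every $y$, Lemma~\ref{perturb} applies to $\Lambda=\Lambda_y$ and $\Lambda'=\Lambda(y,\mathcal E)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
Let $X_n:=\one_{E_n}\circ S^n$. As observed in \cite{DMS}, these variables satisfy \eqref{P}: apply the decay of correlations to $E_{n_1}$, with $m=n_2-n_1$ and $h=\prod_{l=2}^j\one_{E_{n_l}}\circ S^{n_l-n_2}$.

Take $k=1$ and $N_i=i!$, and put
\[
W_i:=\Lambda(y,\mathcal E)\cap[N_i,2N_i),\qquad d_i:=\sum_{N_i\leq n<2N_i}cn^{-a}\asymp N_i^{1-a}.
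\]
Let $\sigma_i(n):=cn^{-a}/d_i$ on $[N_i,2N_i)$. These weights decrease and are at most $2/N_i$. We use Lemma~\ref{random} with $t=i^2$ and the Borel--Cantelli lemma. For almost every $y$ and all large $i$, they give
\[
\big\||W_i|\widehat\omega_i-d_i\widehat\sigma_i\big\|_\infty\leq10i^2\sqrt{d_i}.
\]
Evaluating at $0$ shows that $|W_i|=d_i+O(i^2\sqrt{d_i})$. Hence $|W_{i+1}|/|W_i|\asymp i^{1-a}$ and $\|\widehat\omega_i-\widehat\sigma_i\|_\infty^2\ll i^4/|W_i|$. For $N_i\leq n<N_{i+1}$, we have $n^*\in\Lambda(y,\mathcal E)$ exactly when $n\in W_i+N_i\N_0$. Corollary~\ref{intervals} finishes the proof.
\end{proof}

\subsection{Application to expanding maps of the interval}
For the map $y\mapsto py\bmod1$ with Lebesgue measure, any sequence of intervals has exponential decay of correlations against $L^1$ (see \cite{DMS}). Theorem~\ref{thmD} therefore gives a concrete family of examples.

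\begin{corollary}
Let $p\geq2$ be an integer and let $a\in(0,1)$. For Lebesgue almost every $y$, the set
\[
\big\{n\in\N:\ 0<(p^{n^*}y\bmod1)<(n^*)^{-a}\big\}
\]
is ergodic and pointwise universally $L^1$-good.
\end{corollary}

The repetition of patterns is essential to our treatment of the functions $v_i$ in Theorem~\ref{main}, so the method does not answer the following question.

\begin{question}
Does the last corollary hold for every $a\in(0,1)$ with $n$ in place of $n^*$?
\end{question}

\end{document}
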